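\documentclass[final,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Rk}{\operatorname{Rk}}
\newcommand{\RSupp}{\operatorname{RSupp}}
\newcommand{\wt}{\operatorname{wt_R}}

\begin{document}

\title{A one-time pad proof that relative generalized matrix weights measure universal security}
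\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart{\'i}nez-Pe\~{n}as and Matsumoto showed that the worst-case information leakage of a nested pair of matrix codes on a linearly coded network is given by the relative generalized matrix weights and the relative dimension/rank support profile of the dual pair. Their proof computes the leakage in terms of the original codes and then passes to the duals by two duality lemmas. In this work, we give a direct proof that needs neither step. In a suitable basis, each symbol seen by the wire-tapper is zero, or is a linear form in the message, or is masked by a one-time pad. The leakage is the number of symbols of the second kind. The same argument gives the exact leakage for every distribution of the message. Finally, we give a short self-contained proof of their characterization of security equivalences.
\end{abstract}

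\section{Introduction}

\IEEEPARstart{W}{ire-tapping} on networks with linear network coding was first treated by Cai and Yeung \cite{cai-yeung}. Silva and Kschischang \cite{silva} later showed that coset coding with rank-metric codes protects the message whatever the network code is, a property known as \textit{universal security}. For code pairs that are linear over an extension of the field used on the network, the exact amount of leakage was determined by Kurihara, Matsumoto and Uyematsu \cite{rgrw}.

Mart{\'i}nez-Pe\~{n}as and Matsumoto \cite{mpm} removed the need for the extension field. They defined relative generalized matrix weights (RGMWs) and relative dimension/rank support profiles (RDRPs), and their main theorem \cite[Theorem 1]{mpm} says that these parameters give the worst-case leakage of every nested pair of linear matrix codes. The security of their optimal and list-decodable schemes \cite[Theorems 2 and 3]{mpm} is deduced from it.

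In this work, we prove that theorem in full by choosing one basis and reading the wire-tapper's observation in it.

\subsection{Notation}

We write $\F$ for an arbitrary field and $\F_q$ for the field of order $q$. Vectors are rows, $\be_1,\ldots,\be_m$ is the canonical basis of $\F^m$, and a linear code is an $\F$-subspace of $\F^{m\times n}$, where $m,n\geq 1$ are arbitrary. The row space and rank of a matrix $C$ are $\Row(C)$ and $\Rk(C)$. Orthogonality and dual codes $\cC^\perp$ refer to the trace product $\langle C,D\rangle=\sum_{i,j}c_{i,j}d_{i,j}$. Entropy $H$ and mutual information $I$ are taken to base $q$, so one unit of information is $\log_2(q)$ bits.

\begin{table*}[!t]
\caption{Steps in the existing and new proofs of the worst-case leakage theorem}
\label{table comparison}
\centering
\begin{tabular}{|l|l|l|}
\hline
Task & Proof in \cite{mpm} & Proof in Section \ref{sec leakage} \\
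\hline\hline
Describing the observation & Its kernel is $\cV_{\cL^\perp}$ (Proposition 9) & It lists the products of $C$ with generators of $\cV_\cL$ \\
\hline
Computing the leakage & Two entropies, each by rank--nullity (Proposition 16) & One basis and a one-time pad \\
\hline
Passing to $\cC_1^\perp$ and $\cC_2^\perp$ & Forney's duality lemma, twice (quoted from \cite{forney}) & Not needed \\
\hline
Passing from $\cL^\perp$ to $\cL$ & Duality of rank support spaces (quoted from \cite{ravagnani}) & Not needed \\
\hline
Perfect secrecy & A second description of RGMWs (Proposition 12) & Read off from the leakage formula \\
\hline
\end{tabular}
\end{table*}

\subsection{Related works}

1) Generalized weights were connected with the wire-tap channel of type II \cite{ozarow} in \cite{wei,luo}, and with secret sharing in \cite{kurihara-secret}. The standard derivation of the leakage formula for a nested pair is written out in \cite[Section 2]{geil} for the Hamming metric, and \cite{mpm} follows the same plan for matrices. One computes two entropies from the kernel of the observation map, and then reaches the dual codes through Forney's duality lemma \cite{forney}. For matrices, one also needs the duals of rank support spaces \cite{ravagnani}. The recent treatment by $q$-polymatroids \cite{byrne} takes the resulting formula as an input. When the larger code is the whole space and the codes are linear over the extension field, the leakage is also computed in \cite{silva}, from ranks of the parity check and wire-tap matrices.

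The ideas behind our proof are classical. Dual codewords serve as rules for recovering the secret in Massey's work \cite{massey}, and the secrecy of the one-time pad is due to Shannon \cite{shannon}. It is also folklore that a coalition in a linear secret sharing scheme learns a linear function of the secret. We combine these ideas in a basis that displays this function and its rank at once.

2) The linear maps preserving rank weights of subspaces, called security equivalences, are characterized in \cite[Theorem 4]{mpm}. One implication there relies on the classification of rank isometries \cite{marcus,morrison}. Gluesing-Luerssen and Ravagnani \cite[Section 8]{partitions} give a short argument for the special case of maps preserving row spaces, also based on the classification of rank preservers.

\subsection{Our contributions and main results}

1) We give a direct proof of \cite[Theorem 1]{mpm}, which is Theorem \ref{th leakage} below. The original argument is not long once its lemmas are granted. The gain is that those lemmas, and the intermediate formula that they transform, are no longer needed (see Table \ref{table comparison}). The proof also shows which function of the message is leaked, and so it applies to non-uniform messages.

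2) As an independent complement, we prove \cite[Theorem 4]{mpm}, which is Theorem \ref{th equivalences} below, without the classification of rank isometries. Its main implication is reduced to one comparison of terms in a direct sum.

The code constructions and the bounds in \cite{mpm} are not revisited.

\subsection{Organization of the paper}

Section \ref{sec preliminaries} fixes the model and the parameters. Section \ref{sec leakage} contains the whole proof of the main theorem. Section \ref{sec equivalences} treats security equivalences.

\section{Coset coding schemes and their parameters} \label{sec preliminaries}

This section recalls the wire-tap model (Subsection \ref{subsec model}) and the parameters (Subsection \ref{subsec parameters}) used in \cite{mpm}. It consists only of definitions.

\subsection{Nested coset coding on a wire-tap network} \label{subsec model}

\begin{definition}[\textbf{Nested coset coding \cite{zamir,rgrw}}] \label{def scheme}
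Let $\cC_2\subsetneqq\cC_1\subseteq\F_q^{m\times n}$ be linear codes, let $\ell=\dim(\cC_1/\cC_2)$, and fix a linear map $\psi:\F_q^\ell\longrightarrow\cC_1$ with $\cC_1=\psi(\F_q^\ell)\oplus\cC_2$. A random message $\bx\in\F_q^\ell$ is encoded as
$$ C=\psi(\bx)+R, $$
where $R$ is uniform on $\cC_2$ and independent of $\bx$.
\end{definition}

The columns of $C$ are the $n$ packets sent by the source, and each link carries a linear combination of them. Hence wire-tapping $\mu$ links reveals $CB^T$ for some $B\in\F_q^{\mu\times n}$, and reveals nothing if $\mu=0$. Since security is required to be universal, the worst case is taken over all such matrices $B$.

\subsection{Rank support spaces, RGMWs and RDRPs} \label{subsec parameters}

\begin{definition}[\textbf{Rank support spaces \cite[Definition 7]{mpm}}]
The rank support space of a subspace $\cL\subseteq\F^n$ is the space $\cV_\cL\subseteq\F^{m\times n}$ of all matrices whose rows lie in $\cL$.
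\end{definition}

We only need the parameters of the dual pair $\cC_1^\perp\subseteq\cC_2^\perp$, so we state their definitions for it.

\begin{definition}[\textbf{RGMWs and RDRPs \cite[Definitions 10 and 11]{mpm}}] \label{def parameters}
For a subspace $\cL\subseteq\F_q^n$, put
$$ \delta(\cL)=\dim(\cC_2^\perp\cap\cV_\cL)-\dim(\cC_1^\perp\cap\cV_\cL). $$
For $1\leq r\leq\ell$ and $0\leq\mu\leq n$, the $r$-th RGMW, the $\mu$-th RDRP and the minimum rank distance of the dual pair are
\begin{align*}
d_{M,r}(\cC_2^\perp,\cC_1^\perp)&=\min\{\dim(\cL)\mid\delta(\cL)\geq r\},\\
K_{M,\mu}(\cC_2^\perp,\cC_1^\perp)&=\max\{\delta(\cL)\mid\dim(\cL)\leq\mu\},\\
d_R(\cC_2^\perp,\cC_1^\perp)&=\min\{\Rk(D)\mid D\in\cC_2^\perp\setminus\cC_1^\perp\}.
\end{align*}
\end{definition}

\section{Measuring information leakage with a one-time pad} \label{sec leakage}

We first describe what one wire-tapper sees (Subsection \ref{subsec observation}), and then take the worst case (Subsection \ref{subsec worst case}).

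\subsection{The observation in a suitable basis} \label{subsec observation}

Recall that $k$ linearly independent linear forms on a finite vector space map it onto $\F_q^k$, since a hyperplane containing the image would give a linear relation among them. The fibers have equal size, so the forms send a uniform vector to a uniform vector.

\begin{proposition} \label{prop observation}
Let $B\in\F_q^{\mu\times n}$, $\cL=\Row(B)$ and $k=\delta(\cL)$. There are linearly independent linear forms $\pi=(\pi_1,\ldots,\pi_k)$ on $\F_q^\ell$ such that, for every distribution of $\bx$,
\begin{equation} \label{eq general}
I(\bx;CB^T)=H(\pi(\bx)).
\end{equation}
In particular, if $\bx$ is uniform, then
\begin{equation} \label{eq uniform}
I(\bx;CB^T)=\delta(\Row(B)).
\end{equation}
\end{proposition}

\begin{proof}
If $\bb_j$ is the $j$-th row of $B$, then the $(i,j)$ entry of $CB^T$ is $\langle C,\be_i^T\bb_j\rangle$, and the matrices $\be_i^T\bb_j$ span $\cV_\cL$. So knowing $CB^T$ is the same as knowing the products of $C$ with a basis of $\cV_\cL$.

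Take a basis of $\cC_1^\perp\cap\cV_\cL$, extend it by $D_1,\ldots,D_k$ to a basis of $\cC_2^\perp\cap\cV_\cL$, and then by $E_1,\ldots,E_s$ to a basis of $\cV_\cL$. The three groups give the following products.

1) \textit{Zeros.} The first group is orthogonal to $C\in\cC_1$.

2) \textit{Message symbols.} Since $R\in\cC_2$, the second group gives
$$ \langle C,D_i\rangle=\langle\psi(\bx),D_i\rangle=:\pi_i(\bx). $$
A nontrivial combination of the $D_i$ is orthogonal to $\cC_2$ but not to $\cC_1$, hence not to $\psi(\F_q^\ell)$. Thus $\pi_1,\ldots,\pi_k$ are linearly independent.

3) \textit{Padded symbols.} The third group gives
$$ \langle C,E_j\rangle=\langle\psi(\bx),E_j\rangle+\langle R,E_j\rangle=:z_j. $$
No nontrivial combination of the $E_j$ is orthogonal to $\cC_2$, so the forms $\langle\,\cdot\,,E_j\rangle$ are linearly independent on $\cC_2$, and the pad $(\langle R,E_j\rangle)_j$ is uniform on $\F_q^s$. Thus $\bz=(z_1,\ldots,z_s)$ is uniform given any value of $\bx$, and so it is independent of $\bx$.

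Therefore $I(\bx;CB^T)=I(\bx;\pi(\bx),\bz)=H(\pi(\bx))$. If $\bx$ is uniform, then $\pi(\bx)$ is uniform on $\F_q^k$ and has entropy $k$.
\end{proof}

\subsection{The worst case over all networks} \label{subsec worst case}

\begin{theorem}[\textbf{Worst-case leakage \cite[Theorem 1]{mpm}}] \label{th leakage}
Let a uniform message $\bx$ be encoded with linear codes $\cC_2\subsetneqq\cC_1\subseteq\F_q^{m\times n}$ as in Definition \ref{def scheme}. For $1\leq r\leq\ell$ and $0\leq\mu\leq n$, the following hold:
\begin{enumerate}
\item The least number of wire-tapped links for which $I(\bx;CB^T)\geq r$ is possible is $d_{M,r}(\cC_2^\perp,\cC_1^\perp)$.
\item The largest value of $I(\bx;CB^T)$ with at most $\mu$ wire-tapped links is $K_{M,\mu}(\cC_2^\perp,\cC_1^\perp)$.
\item The largest number of wire-tapped links for which $I(\bx;CB^T)$ is always zero is $d_R(\cC_2^\perp,\cC_1^\perp)-1$.
\end{enumerate}
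\end{theorem}

\begin{proof}
Since $C$ determines $\bx$, taking the identity matrix for $B$ in (\ref{eq uniform}) gives $\delta(\F_q^n)=\ell$, so the minima in Definition \ref{def parameters} exist.

The row spaces of matrices with $\nu$ rows are exactly the subspaces of dimension at most $\nu$. Hence (\ref{eq uniform}) turns items 1 and 2 into the definitions of $d_{M,r}$ and $K_{M,\mu}$.

Finally, $\delta(\cL)>0$ if, and only if, $\cL$ contains $\Row(D)$ for some $D\in\cC_2^\perp\setminus\cC_1^\perp$. The least dimension of such an $\cL$ is the least rank of such a $D$, which gives item 3.
\end{proof}

\begin{remark}
The fibers of $\pi$ have size $q^{\ell-k}$, so (\ref{eq general}) yields
$$ k-(\ell-H(\bx))\leq I(\bx;CB^T)\leq k $$
for every message distribution. In particular, Theorem \ref{th leakage} still holds if the worst case is also taken over all message distributions. Bounds of this kind are given in \cite{rgrw} for $\F_{q^m}$-linear codes. That work also allows a non-uniform choice of $C$ within its coset, which we do not.
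\end{remark}

\section{Characterizing security equivalences} \label{sec equivalences}

In this section the field $\F$ is arbitrary. We fix some notation (Subsection \ref{subsec weights}) and then prove the characterization (Subsection \ref{subsec characterization}).

\subsection{Rank weights and minimal rank support spaces} \label{subsec weights}

\begin{definition}[\textbf{Rank support and rank weight \cite{jurrius}}]
For a subspace $\cD\subseteq\F^{m\times n}$, let $\RSupp(\cD)\subseteq\F^n$ be the span of all rows of all matrices in $\cD$, and let $\wt(\cD)$ be its dimension.
\end{definition}

For a nonzero vector $\bb$, let $\cU_\bb=\{\bu^T\bb\mid\bu\in\F^m\}$ be the rank support space of the line through $\bb$. Expanding rows in a basis $\bb_1,\ldots,\bb_k$ of $\cL$ gives
\begin{equation} \label{eq direct sum}
\cV_\cL=\cU_{\bb_1}\oplus\cdots\oplus\cU_{\bb_k},\qquad\dim(\cV_\cL)=mk.
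\end{equation}

\subsection{The characterization} \label{subsec characterization}

\begin{theorem}[\textbf{\cite[Theorem 4]{mpm}}] \label{th equivalences}
Let $\cL\subseteq\F^n$ and $\cL'\subseteq\F^{n'}$ be subspaces, and let $\phi$ be a vector space isomorphism from $\cV_\cL\subseteq\F^{m\times n}$ to $\cV_{\cL'}\subseteq\F^{m\times n'}$. The following are equivalent:
\begin{itemize}
\item[(P1)] $\phi$ has the form $C\mapsto ACB$, with $A\in\F^{m\times m}$ and $B\in\F^{n\times n'}$ of full rank.
\item[(P2)] Both $\phi$ and $\phi^{-1}$ send rank support spaces to rank support spaces.
\item[(P3)] $\wt(\phi(\cD))=\wt(\cD)$ for every subspace $\cD\subseteq\cV_\cL$.
\end{itemize}
They imply:
\begin{itemize}
\item[(P4)] $\Rk(\phi(C))=\Rk(C)$ for every $C\in\cV_\cL$.
\end{itemize}
All four are equivalent if $\dim(\cL)\neq m$, and in particular if $\cV_\cL=\cV_{\cL'}=\F^{m\times n}$ with $m\neq n$.
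\end{theorem}

\begin{proof}
By (\ref{eq direct sum}), $\cL$ and $\cL'$ have the same dimension $k$. We assume $k\geq1$, the case $k=0$ being trivial, and we use one more property:
\begin{itemize}
\item[(P0)] For each nonzero $\bb\in\cL$, there is a nonzero $\bc\in\cL'$ with $\phi(\cU_\bb)=\cU_\bc$.
\end{itemize}

(P1) $\Longrightarrow$ (P3): As $A$ is invertible, $\RSupp(\phi(\cD))=\RSupp(\cD)B$. Multiplication by $B$ is injective on $\cL$, because $\bb B=\mathbf{0}$ gives $\phi(\be_1^T\bb)=0$.

(P3) $\Longrightarrow$ (P2): A subspace $\cD$ lies in $\cV_{\RSupp(\cD)}$, so by (\ref{eq direct sum}) it is a rank support space exactly when $\dim(\cD)=m\wt(\cD)$. Both sides are preserved by $\phi$ and $\phi^{-1}$.

(P2) $\Longrightarrow$ (P0): By (\ref{eq direct sum}), the spaces $\cU_\bc$ are the only rank support spaces of dimension $m$.

(P0) $\Longrightarrow$ (P1): Take a basis $\bb_1,\ldots,\bb_k$ of $\cL$, put $\bb_0=\bb_1+\cdots+\bb_k$, and write $\phi(\cU_{\bb_j})=\cU_{\bc_j}$ for $0\leq j\leq k$. Then $\cV_{\cL'}=\cU_{\bc_1}\oplus\cdots\oplus\cU_{\bc_k}$, so $\bc_1,\ldots,\bc_k$ is a basis of $\cL'$, and we may write $\bc_0=\sum_{j=1}^k\lambda_j\bc_j$. On $\cU_{\bb_0}$, we have $\phi(\bu^T\bb_0)=A\bu^T\bc_0$ for some invertible matrix $A$. That is,
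$$ \sum_{j=1}^k\phi(\bu^T\bb_j)=\sum_{j=1}^kA\bu^T(\lambda_j\bc_j),\qquad\bu\in\F^m. $$
The $j$-th terms on both sides lie in $\cU_{\bc_j}$, so they are equal. In particular $\lambda_j\neq0$, since $\phi$ is injective. Hence $\bb_j\mapsto\lambda_j\bc_j$ defines an isomorphism $\cL\longrightarrow\cL'$. Extend it by a map of full rank between complements of $\cL$ and $\cL'$. The matrix $B$ of the extension has full rank, and $\phi(C)=ACB$ on each $\cU_{\bb_j}$, hence on $\cV_\cL$.

(P3) $\Longrightarrow$ (P4): Apply (P3) to the span of $C$.

(P4) $\Longrightarrow$ (P0) if $k\neq m$: In a space of matrices of rank at most one, any two nonzero members share their row space or their column space, as otherwise their sum has rank two. If two members have different row spaces, then every nonzero member differs in row space from one of them, and so shares their common column space. Thus the nonzero members all have the same row space or all have the same column space.

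Apply this to $\cS=\phi(\cU_\bb)$, which has dimension $m$. In the first case $\cS=\cU_\bc$ for some $\bc$, as required. Otherwise $m\geq2$ and $\cS\subseteq\cT=\{\bv^T\bc\mid\bc\in\cL'\}$ for some $\bv\neq\mathbf{0}$. Since $\dim(\cT)=k\neq m$, we get $k>m$. Now $\phi^{-1}(\cT)$ also consists of matrices of rank at most one. It has no common row space, because its dimension exceeds $m$. It has no common column space, because it contains $\cU_\bb$ and $m\geq2$. This is a contradiction.
\end{proof}

\begin{remark}
The steps from (P3) to (P2) and (P4) are those of \cite[Appendix C]{mpm}. The proof of (P1) there also starts from the spaces $\cU_{\bb_j}$, but it attaches a matrix to each of them and shows by two rank computations that these matrices are proportional. Here the single matrix $A$ comes from $\cU_{\bb_0}$. Adding the sum of a basis is the familiar device of a projective frame, and the dichotomy for spaces of rank-one matrices is a classical tool for linear preserver problems (see \cite{marcus,morrison}).
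\end{remark}

\section{Conclusion}

In a basis adapted to the chain $\cC_1^\perp\cap\cV_\cL\subseteq\cC_2^\perp\cap\cV_\cL\subseteq\cV_\cL$, a wire-tapper sees zeros, $\delta(\cL)$ independent linear forms in the message, and noise independent of the message. RGMWs and RDRPs are defined by optimizing $\delta(\cL)$ against $\dim(\cL)$, so their meaning as worst-case leakage follows at once, for all $q$, $m$ and $n$ and all nested linear code pairs.

\end{document}
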